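\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem,a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\bm{1}}
\newcommand{\sg}[1]{^{\langle #1\rangle}}

\begin{document}

\title[Rate of convergence of the $p$-variation of a divergence integral]{On the exact rate of convergence of the $p$-variation of the divergence integral with respect to a Hermite process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The renormalized $p$-variation of the divergence-type integral with respect to the Hermite process of order $k$ with Hurst parameter $H\in(1/2,1)$ is shown to converge for every $p>0$ and along arbitrary partitions. For $k\geq2$, $p>1$, and random integrands that are H\"older continuous of order greater than $\alpha=2(1-H)/k$, the error on a dyadic grid of mesh $\tau$ is shown to be of order $\tau^\alpha$, and the limit of the rescaled error is found. The rate is optimal. For $p\geq 1/H$, and so for the $1/H$-variation, the H\"older threshold is optimal too.
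\end{abstract}

\keywords{Hermite process, $p$-variation, divergence integral, non-central limit theorem, Malliavin calculus.}
\subjclass[2020]{60G22; 60H07; 60F25}

\maketitle

\section{Introduction}

Power variations measure the roughness of a path, and they are the usual starting point when a Hurst parameter or a volatility is estimated from high-frequency data. For this purpose, one needs both their limit and the size of the error.

Let $\mathcal D_n$ be the partition of $[0,1]$ into intervals of length $\tau_n:=2^{-n}$. For a process $X$, write $X(I)$ for its increment over an interval $I$ and set
\[
V_n^p(X):=\sum_{I\in\mathcal D_n}|X(I)|^p,\qquad p>0.
\]
For the fractional Brownian motion (abbr.\ FBM) with Hurst parameter $H$, the exponent that gives a non-trivial limit is $p=1/H$; see \cite{Rog97}. The $1/H$-variation of the divergence integral with respect to the FBM was computed in \cite{GN05} for $H>1/2$ and in \cite{EN15} for $H<1/2$.

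The FBM with $H>1/2$ is the first of the Hermite processes (abbr.\ HP), which are the limits in the non-central limit theorem \cite{DM79,Taq79}. The HP $Z$ of order $k$ lives in the $k$th Wiener chaos, and for $k=2$ it is called the Rosenblatt process. Its $1/H$-variation is found in \cite{AT20}. \v Coupek, K\v r\'i\v z, and Svoboda \cite[Theorem 3.1]{CKS25} constructed the divergence-type integral with respect to $Z$ and proved that
\begin{equation}\label{eq:CKS}
V_n^{1/H}\left(\int_0^\bullet g_t\,\delta Z_t\right)\xrightarrow[n\to\infty]{L^1(\Omega)}\E|Z_1|^{1/H}\int_0^1|g_t|^{1/H}\dd t,
\qquad g\in L^{1/H}([0,1];\DD^{k,1/H}).
\end{equation}

No rate is given in \eqref{eq:CKS}. For the FBM, fluctuations of power variations of pathwise integrals and of weighted variations are well understood; see \cite{CNW06,LW23,NNT10}. Much less is known for $k\geq2$. The quadratic variation of $Z$ has Rosenblatt fluctuations \cite{CTV11,TV09}. Limit theorems for functionals of Hermite-driven moving averages are available for polynomials \cite{GNNS21} and for power series with rapidly decaying coefficients \cite{Geh20}. These results rest on the product formula for multiple integrals, which does not reach the function $|x|^{1/H}$. The recent article \cite{ALT26} gives a central limit theorem for integer powers and deterministic weights, but for a modified statistic that keeps only a sparse family of increments. We are not aware of any rate in \eqref{eq:CKS} for $k\geq2$, even for $g\equiv1$.

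In this article, we first extend \eqref{eq:CKS} to all $p>0$ and all partitions, uniformly in time. We then prove the main result, which gives the exact rate. Put $\alpha:=2(1-H)/k$. If $k\geq2$, $p>1$, and $g$ is H\"older continuous of order $\gamma>\alpha$ in the Sobolev--Watanabe norms, then
\[
\tau_n^{-\alpha}\left(\tau_n^{1-pH}V_n^p\left(\int_0^\bullet g_t\,\delta Z_t\right)-\E|Z_1|^p\int_0^1|g_t|^p\dd t\right)
\]
converges in $L^1(\Omega)$. The limit is the sum of an integral with respect to a Rosenblatt process, an integral with respect to an FBM, and two Lebesgue integrals. The integrand may be anticipating and it may vanish. We also show that the rate cannot be improved and that, for $p\geq1/H$, the statement fails for $\gamma=\alpha$.

The proof does not use the product formula. We show that two distant intervals interact, to leading order, through a single Gaussian variable on each of them. This gives a reduction principle in the spirit of \cite{Arc94,DM79,Taq79} for arbitrary square-integrable functionals, with a notion of rank that resembles the power rank of \cite{HH97}. Random weights are handled by dyadic telescoping, as in Young's integration theory \cite{You36}. The main difficulty for $p<2$ is that the second derivative of $|x|^p$ is singular both at the zeros of $g$ and at small increments of $Z$. These two singularities are separated by conditioning.

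\emph{Organization of the article.} Section~\ref{sec:prelim} fixes the notation and collects what is needed from \cite{CKS25}. The results are stated and proved in Section~\ref{sec:main}, the main one being Theorem~\ref{thm:main}. Appendix~\ref{sec:app} contains the auxiliary lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
The parameters $H\in(1/2,1)$ and $k\geq1$ are fixed, and $\alpha=2(1-H)/k<1/k$. We work on $[0,1]$; other horizons follow by scaling. The constant implied by $\lesssim$ may depend on $H$, $k$, $g$, and the exponents involved, but not on the partition or the intervals. The left endpoint of an interval $I$ is $t_I$. We write $x\sg{r}:=|x|^r\operatorname{sgn}x$ and use the rule $0\cdot\infty=0$. The monic Hermite polynomials are denoted by $\He_j$.

For a process $v$, possibly Hilbert space valued, $\|v\|_r$ is its norm in $L^r(\Omega\times[0,1])$, and $\int v$ stands for $\int_0^1v_t\dd t$. A \emph{step process of level $n$} is a process that is constant in time on each $I\in\mathcal D_n$. By \emph{interpolation} we mean the following consequence of the H\"older inequality. If $\|v_n\|_2\lesssim\tau_n^\sigma$ and $\|v_n\|_4\lesssim\tau_n^{\sigma_0}$ for some real $\sigma,\sigma_0$, then for every $\sigma'<\sigma$ there is $r>2$ with $\|v_n\|_r\lesssim\tau_n^{\sigma'}$.

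\subsection{Notions from the Malliavin calculus}
Let $W$ be a Wiener process on $[0,1]$ that generates the underlying $\sigma$-algebra. Let $W(h)$ be the Wiener integral of $h\in\HH:=L^2([0,1])$. The derivatives $D^\ell$, the divergences $\delta^\ell$, and the spaces $\DD^{\ell,q}$ are those of \cite{NP12,Nua06}. We put $\LL^{k,r}:=L^r([0,1];\DD^{k,r})$. For $\gamma\in(0,1]$, we write $g\in\mathcal C^\gamma$ if the map $g:[0,1]\to\DD^{k\vee2,q}$ is $\gamma$-H\"older continuous for every $q<\infty$. For example, if $\sigma$ is smooth with derivatives of polynomial growth, then $\sigma(W_\bullet)\in\mathcal C^{1/2}$ and $\sigma(Z_\bullet)\in\mathcal C^H$.

\subsection{Hermite processes and the stochastic integral}
For $u,x\in(0,1]$, let
\[
\phi_u(x):=\mathrm B\left(\tfrac{1-\alpha}2,\alpha\right)^{-1/2}(u/x)^{(1-\alpha)/2}(u-x)_+^{-(1+\alpha)/2}.
\]
Then $\int_0^1\phi_u(x)\phi_v(x)\dd x=|u-v|^{-\alpha}$; see the proof of \cite[Lemma 2.1]{CKS25}. If $j\alpha<1$ and $\psi$ is bounded, then $\Lambda^j\psi:=\int_0^1\psi(u)\phi_u^{\otimes j}\dd u$ belongs to $\HH^{\otimes j}$, and
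\begin{equation}\label{eq:cov}
\langle\Lambda^j\psi,\Lambda^j\tilde\psi\rangle=\int_0^1\int_0^1\psi(u)\tilde\psi(v)|u-v|^{-j\alpha}\dd u\dd v.
\end{equation}
Put $Y^j_t:=\delta^j(\Lambda^j\one_{[0,t]})$, so that $Y^0_t=t$. The HP is
\[
Z:=cY^k,\qquad c:=\sqrt{H(2H-1)/k!}.
\]
The process $B:=Y^1$ is a multiple of an FBM with Hurst parameter $1-\alpha/2$. If $\alpha<1/2$, then $R:=Y^2$ is a multiple of a Rosenblatt process with Hurst parameter $1-\alpha$. The condition $\alpha<1/2$ holds exactly when $k\geq2$ or $H>3/4$.

The integral of \cite{CKS25} is $\int_Ig\,\delta Z:=c\,\delta^k(\Lambda^k(g\one_I))$, extended by continuity to $g\in\LL^{k,1/H}$. We use three facts about it, taken from \cite[Lemmas A.1--A.3]{CKS25}. First, for $r\geq1/H$,
\begin{equation}\label{eq:bound}
\left\|\int_Ig\,\delta Z\right\|_{L^r(\Omega)}\lesssim|I|^{H-1/r}\|g\|_{L^r(I;\DD^{k,r})}.
\end{equation}
Second, the elementary processes are dense in $\LL^{k,r}$. These are the piecewise constant processes with values of the form $F=\varphi(W(h_1),\dots,W(h_m))$, where $\varphi\in C_b^\infty$ and the $h_i$ are continuous. Third, for such $F$,
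\begin{equation}\label{eq:pull}
\int_IF\,\delta Z=\sum_{\ell=0}^k\frac{(-1)^\ell}{\ell!}\langle D^\ell F,D^\ell Z(I)\rangle .
\end{equation}
Here we have rewritten their formula by means of $D^\ell\delta^k(u)=\frac{k!}{(k-\ell)!}\delta^{k-\ell}(u)$ for deterministic symmetric $u$. By continuity, \eqref{eq:pull} holds for all $F\in\DD^{k,2}$.

\subsection{Local functionals}
For an interval $I$, let $\HH_I$ be the closure of the set of all $\Lambda^1\psi$ with $\psi$ bounded and zero outside $I$. Let $P_I$ be the orthogonal projection onto $\HH_I$. By Lemma~\ref{lem:geom}, there is a unique $b_I\in\HH_I$ such that $\langle b_I,\Lambda^1\psi\rangle=\int\psi$ for all such $\psi$. Set
\[
e_I:=b_I/\|b_I\|,\qquad N_I:=W(e_I),\qquad\partial_I^\ell F:=\langle D^\ell F,e_I^{\otimes\ell}\rangle .
\]
Thus $\partial_I$ differentiates in the direction that adds a constant to the noise $\dot B$ on $I$. Let $Q_I^\ell$ be the orthogonal projection onto $\HH_I^{\otimes\ell}\cap(e_I^{\otimes\ell})^\perp$. Let $\E_I$ be the conditional expectation given $\{W(h):h\perp e_I\}$, which integrates out $N_I$. For $I=[0,1]$ we drop the index from $b_I,e_I,N_I,\partial_I$, and we put $\beta:=\|b\|$.

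Let $\sigma_I:[0,1]\to I$ be the increasing affine bijection. By \eqref{eq:cov}, the map
\[
\Lambda^1\psi\mapsto|I|^{\alpha/2-1}\Lambda^1(\psi\circ\sigma_I^{-1})
\]
extends to an isometry of $\HH_{[0,1]}$ onto $\HH_I$. It sends $e$ to $e_I$, and $\|b_I\|=\beta|I|^{\alpha/2}$. A \emph{local functional} is a random variable $U$ that is measurable with respect to $\{W(h):h\in\HH_{[0,1]}\}$. The isometry transports $U$ to a copy $[U]_I$ with the same law. We write $[U]_n$ for the step process of level $n$ with values $[U]_I$. Lemma~\ref{lem:geom}(c) gives
\begin{equation}\label{eq:local}
[Y^j_1]_I=|I|^{j\alpha/2-1}Y^j(I),\qquad\partial Y^j_1=j\beta^{-1}Y^{j-1}_1 .
\end{equation}
In particular, $\zeta_I:=[Z_1]_I=|I|^{-H}Z(I)$. Moreover, $Z_1$ is a polynomial of degree $k$ in $N$ whose coefficients are independent of $N$ and whose leading coefficient is a non-zero constant. Hence $Z_1\neq0$ a.s.

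For a square-integrable local functional $U$, put $a_j(U):=\E[U\He_j(N)]$. We say that $U$ has \emph{rank at least $\ell$} if $a_0(U)=\dots=a_{\ell-1}(U)=0$. By \eqref{eq:local},
\begin{equation}\label{eq:aY}
a_j(Y_1^\ell)=\ell!\,\beta^{-\ell}\,\one_{\{j=\ell\}} .
\end{equation}

\section{$p$-variation of the stochastic integral with respect to an HP}\label{sec:main}

In this section, $X:=\int_0^\bullet g\,\delta Z$ and $C_p:=\E|Z_1|^p$. The first result contains \eqref{eq:CKS}. For $p=1/H$, its assumption on $g$ is the same as there.

\begin{theorem}\label{thm:lln}
Let $p>0$, $r:=\max\{p,1/H\}$, and $g\in\LL^{k,r}$. As the mesh $|\pi|$ of a deterministic partition $\pi$ of $[0,1]$ tends to zero,
\[
\E\sup_{t\in[0,1]}\Bigg|\sum_{I\in\pi,\ I\subseteq[0,t]}|I|^{1-pH}|X(I)|^p-C_p\int_0^t|g_s|^p\dd s\Bigg|\longrightarrow0 .
\]
\end{theorem}

We now turn to the error
\[
\mathcal E_n(g):=\tau_n^{1-pH}V_n^p(X)-C_p\int_0^1|g_t|^p\dd t .
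\]
Its limit involves three ingredients. For $\ell=1,2$, let $\nabla_n^\ell g$ be the step process of level $n$ with values $|I|^{-1}\langle D^\ell g_{t_I},\Lambda^\ell\one_I\rangle$. Let $\nabla^\ell g$ be its limit in $L^2(\Omega\times[0,1])$, and put $\nabla g:=\nabla^1g$. Formally, $\nabla^\ell g_t=\langle D^\ell g_t,\phi_t^{\otimes\ell}\rangle$; compare the fractional stochastic derivatives in \cite{CDP22}. Next, $\int v\dd Y^\ell$ denotes the limit in $L^1(\Omega)$ of the Riemann sums $\sum_{I\in\mathcal D_n}\bar v_IY^\ell(I)$, where $\bar v_I$ is the mean of $v$ over $I$. Finally, for $p>1$, let
\begin{gather*}
A_1:=p(p-1)c^2k^2\,\E\big[|Z_1|^{p-2}(Y_1^{k-1})^2\big],\qquad
A_2:=p\,c\,k(k-1)\,\E\big[Z_1\sg{p-1}Y_1^{k-2}\big],\\
A:=(A_1+A_2)/2,
\end{gather*}
with $A_2:=0$ if $k=1$. By Lemma~\ref{lem:ibp} and \eqref{eq:local}, we have $0<A_1<\infty$ and
\begin{equation}\label{eq:A}
2A=\beta^2\,\E\big[|Z_1|^p\He_2(N)\big].
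\end{equation}

\begin{theorem}\label{thm:main}
Let $p>1$ and $g\in\mathcal C^\gamma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0<\theta\leq\alpha$ and $\theta<\min\{\gamma,1/2\}$, then $\E|\mathcal E_n(g)|\lesssim\tau_n^\theta$. In particular, $\mathcal E_n(g)\to0$ a.s.
\item If $\alpha<\min\{\gamma,1/2\}$, then $\tau_n^{-\alpha}\mathcal E_n(g)$ converges in $L^1(\Omega)$ to
\begin{align*}
\mathcal L(g):={}&A\int_0^1|g_t|^p\dd R_t-2A\int_0^1g_t\sg{p-1}\nabla g_t\dd B_t\\
&+\frac{A_1}2\int_0^1|g_t|^{p-2}(\nabla g_t)^2\dd t+\frac{A_2}2\int_0^1g_t\sg{p-1}\nabla^2g_t\dd t ,
\end{align*}
and all four integrals exist in $L^1(\Omega)$.
\end{enumerate}
\end{theorem}

The next theorem shows that these statements are sharp.

\begin{theorem}\label{thm:sharp}
Let $p>1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha<1/2$ and $g_t=B_1$ for all $t$, then $\E|\mathcal L(g)|>0$.
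\item If $p\geq1/H$ and $0<\gamma\leq\alpha$, then there is a deterministic $g\in\mathcal C^\gamma$ with
\[
0=\liminf_{n\to\infty}\tau_n^{-\gamma}|\E\,\mathcal E_n(g)|<\limsup_{n\to\infty}\tau_n^{-\gamma}|\E\,\mathcal E_n(g)|.
\]
Hence Theorem~\ref{thm:main}\textup{(i)} fails for $\theta>\gamma$, and Theorem~\ref{thm:main}\textup{(ii)} fails for $\gamma=\alpha$.
\item If $k\leq2$, then $A>0$. If $k\geq3$, then $A\neq0$ except for at most finitely many $p$ in each bounded interval.
\end{enumerate}
\end{theorem}

\begin{remark}
For deterministic $g$, the limit is $\mathcal L(g)=A\int|g|^p\dd R$. Thus, for the Rosenblatt process and every $H\in(1/2,1)$,
\[
2^{n(1-H)}\big(V_n^{1/H}(Z)-\E|Z_1|^{1/H}\big)\xrightarrow[n\to\infty]{L^1(\Omega)}AR_1,\qquad A>0 .
\]
We expect that $A>0$ for all $k$ and all $p>1$, but we have not proved this for $k\geq3$. Theorem~\ref{thm:sharp}(i) does not depend on it. In the Gaussian range $k=1$, $H\leq3/4$, we prove the rate in Theorem~\ref{thm:main}(i) but no limit theorem for the error.
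\end{remark}

\begin{remark}
For $Z$ itself, no regularity of the test function is needed. Let $\varphi(Z_1)\in L^2(\Omega)$, let $U:=\varphi(Z_1)-\E\varphi(Z_1)$ have rank at least $\ell$, and let $\ell\alpha<1$. By \eqref{eq:aY}, the functional $U-\beta^\ell a_\ell(U)Y_1^\ell/\ell!$ has rank at least $\ell+1$. Hence \eqref{eq:local} and Lemma~\ref{lem:rank} give
\[
m^{\ell\alpha/2-1}\sum_{i=1}^m\Big(\varphi\big(m^H(Z_{i/m}-Z_{(i-1)/m})\big)-\E\varphi(Z_1)\Big)\xrightarrow[m\to\infty]{L^2(\Omega)}\frac{\beta^\ell a_\ell(U)}{\ell!}\,Y_1^\ell .
\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Let $\chi_\pi(g)$ and $\zeta_\pi$ be the processes that equal $|I|^{-H}X(I)$ and $\zeta_I$ on each $I\in\pi$. Since $\max_{I\in\pi}\int_I|g_s|^p\dd s\to0$ in $L^1(\Omega)$, it suffices to show that
\begin{equation}\label{eq:lln}
\E\sup_t\left|\int_0^t\big(|\chi_\pi(g)|^p-C_p|g|^p\big)\dd s\right|\longrightarrow0 .
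\end{equation}
By \eqref{eq:bound}, $\|\chi_\pi(g)\|_r\lesssim\|g\|_{\LL^{k,r}}$ uniformly in $\pi$. The map $v\mapsto|v|^p$ from $L^r$ to $L^1$ is uniformly continuous on bounded sets. We may therefore assume that $g$ is elementary.

The intervals of $\pi$ that contain a jump of $g$ have total length $O(|\pi|)$, and $\chi_\pi(g)$ is bounded in $L^r(\Omega)$ on them. On any other interval, $g$ equals some $F=\varphi(W(h_1),\dots,W(h_m))$. Since $D^\ell\zeta_I$ takes values in $\HH_I^{\otimes\ell}$, formula \eqref{eq:pull} yields
\[
\big||I|^{-H}X(I)-F\zeta_I\big|\lesssim\max_i\|P_Ih_i\|\sum_{\ell=1}^k\|D^\ell\zeta_I\| .
\]
By Lemma~\ref{lem:geom}(d), $\|\chi_\pi(g)-g\zeta_\pi\|_r\to0$. As $g$ is bounded and piecewise constant, \eqref{eq:lln} is now reduced to the case $g\equiv1$.

If $I,J\in\pi$ are at distance $d\geq|\pi|$, then \eqref{eq:chaos} and Lemma~\ref{lem:geom}(b) give
\[
|\operatorname{Cov}(|\zeta_I|^p,|\zeta_J|^p)|\lesssim\|P_IP_J\|\lesssim(|\pi|/d)^\alpha .
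\]
Hence $\int_0^t|\zeta_\pi|^p\dd s\to C_pt$ in $L^2(\Omega)$ for each $t$. Both sides increase in $t$ and the limit is continuous, so the convergence is uniform in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After decreasing $\gamma$, we may assume that
\[
0<\theta<\gamma<1/2,\qquad\theta\leq\alpha .
\]
We prove the bound in (i), and we identify the limit when $\theta=\alpha$, which is the situation of (ii). The almost sure convergence then follows from the Borel--Cantelli lemma.

Put $f(x):=|x|^p$. Let $g_n$, $\zeta_n$, $\partial^\ell g_n$, and $\partial^\ell\zeta_n$ be the step processes of level $n$ with values $g_{t_I}$, $\zeta_I$, $\partial_I^\ell g_{t_I}$, and $\partial_I^\ell\zeta_I$. Define $Q^\ell D^\ell g_n$ and $P^{\otimes\ell}D^\ell g_n$ in the same way. All these processes are bounded in every $L^q$, uniformly in $n$. Finally, put
\[
\kappa_n:=\beta\tau_n^{\alpha/2},\qquad d_n^{(\ell)}:=\kappa_n^{-\ell}\partial^\ell g_n,\qquad d_n:=d_n^{(1)} .
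\]

\textit{Step 1.}\quad We estimate the derivatives of $g$. Write $g_n=\sum_{j=0}^n(g_j-g_{j-1})$ with $g_{-1}:=0$. The $j$th term is constant on each $J\in\mathcal D_j$, and its norm in $\DD^{k\vee2,2}$ is $O(\tau_j^\gamma)$. Apply Lemma~\ref{lem:bessel}, pathwise, to the $\tau_j/\tau_n$ intervals of $\mathcal D_n$ that lie in $J$. For $1\leq\ell\leq k\vee2$, this gives
\begin{align}
\|Q^\ell D^\ell g_n\|_2&\lesssim\sum_{j\leq n}\tau_j^\gamma(\tau_n/\tau_j)^{1/2}\lesssim\tau_n^\gamma,\label{eq:Q}\\
\|P^{\otimes\ell}D^\ell g_n\|_2&\lesssim\sum_{j\leq n}\tau_j^\gamma(\tau_n/\tau_j)^{\eta}\lesssim\tau_n^\eta,\qquad 0<\eta\leq\ell\alpha/2,\quad\eta<\gamma .\label{eq:P}
\end{align}
Let $\ell\in\{1,2\}$ with $\ell\alpha<1$, let $I\in\mathcal D_n$, and let $J$ be $I$ or one of its halves. By Lemma~\ref{lem:geom}(c), the vector $|J|^{-1}\Lambda^\ell\one_J$ is the sum of $\kappa_n^{-\ell}e_I^{\otimes\ell}$ and a vector in the range of $Q_I^\ell$. Its norm is $O(\tau_n^{-\ell\alpha/2})$. Thus \eqref{eq:Q} and the H\"older continuity of $g$ imply
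\begin{equation}\label{eq:trace}
\|\nabla_n^\ell g-d_n^{(\ell)}\|_2+\|\nabla_{n+1}^\ell g-d_n^{(\ell)}\|_2\lesssim\tau_n^{\gamma-\ell\alpha/2},
\qquad\text{so}\qquad
\|d_{n+1}^{(\ell)}-d_n^{(\ell)}\|_2\lesssim\tau_n^{\gamma-\ell\alpha/2}.
\end{equation}
If $\theta=\alpha$, the exponent is positive. Then $\nabla^\ell g$ exists and, by interpolation, $d_n^{(\ell)}\to\nabla^\ell g$ in $L^r$ for some $r>2$. If $\theta<\alpha$, we interpolate \eqref{eq:P} with $\eta$ slightly larger than $\ell\theta/2$. In both cases, there is $r>2$ such that
\begin{equation}\label{eq:dg}
\|\partial g_n\|_r\lesssim\tau_n^{\theta/2},\qquad\|\partial^2g_n\|_r\lesssim\tau_n^\theta .
\end{equation}

\textit{Step 2.}\quad We expand the error. Let $\chi_n$ be the step process with values $|I|^{-H}X(I)$. By \eqref{eq:pull} with $F=g_{t_I}$, we have $\chi_n=y+w+z+\varepsilon$, where
\[
y:=g_n\zeta_n,\qquad w:=-\partial g_n\,\partial\zeta_n,\qquad z:=\tfrac12\partial^2g_n\,\partial^2\zeta_n,
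\]
and where, on $I$,
\[
|\varepsilon|\leq|I|^{-H}\left|\int_I(g-g_{t_I})\,\delta Z\right|+\sum_{\ell=1}^2\|Q_I^\ell D^\ell g_{t_I}\|\,\|D^\ell\zeta_I\|+\sum_{\ell=3}^k\|P_I^{\otimes\ell}D^\ell g_{t_I}\|\,\|D^\ell\zeta_I\| .
\]
The first term is $O(\tau_n^\gamma)$ in every $L^q$ by \eqref{eq:bound}. For the other terms, use \eqref{eq:Q}, and \eqref{eq:P} with $\theta<\eta<\min\{\gamma,3\alpha/2\}$. Interpolation and the H\"older inequality then give $\|\varepsilon\|_2=o(\tau_n^\theta)$. By \eqref{eq:dg}, $\|w\|_2\lesssim\tau_n^{\theta/2}$ and $\|z\|_2\lesssim\tau_n^\theta$. In particular, $w,z,\varepsilon\to0$ in every $L^q$. Now
\[
f(\chi_n)-f(y+w)-f'(y)z=f'(y)\varepsilon+(z+\varepsilon)\int_0^1\big(f'(y+w+s(z+\varepsilon))-f'(y)\big)\dd s,
\]
and the last integral tends to zero in $L^2$. Thus the left-hand side is $o(\tau_n^\theta)$ in $L^1$. Also, $\|f(g_n)-f(g)\|_1\lesssim\tau_n^\gamma$. Put
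\[
\rho(y,w):=f(y+w)-f(y)-f'(y)w\geq0 .
\]
Since $\mathcal E_n(g)=\int(f(\chi_n)-C_pf(g))$, we obtain $\mathcal E_n(g)=T_0+T_1+T_2+T_3+o(\tau_n^\theta)$ in $L^1(\Omega)$, where
\begin{align*}
T_0&:=\int f(g_n)\,[f(Z_1)-C_p]_n,&
T_1&:=-\int g_n\sg{p-1}\partial g_n\,[f'(Z_1)\partial Z_1]_n,\\
T_2&:=\frac12\int g_n\sg{p-1}\partial^2g_n\,[f'(Z_1)\partial^2Z_1]_n,&
T_3&:=\int\rho(y,w).
\end{align*}

\textit{Step 3.}\quad We treat $T_0$. The variable $f(Z_1)$ is invariant under $W\mapsto-W$, so $f(Z_1)-C_p$ has rank at least $2$. Moreover, $\|f(g_j)-f(g_{j-1})\|_2\lesssim\tau_j^\gamma$. Lemmas~\ref{lem:rank} and~\ref{lem:sums}(a) with $\eta=\theta$ give $\E|T_0|\lesssim\tau_n^\theta$.

Let $\theta=\alpha$. By \eqref{eq:aY} and \eqref{eq:A}, the functional $f(Z_1)-C_p-AR_1$ has rank at least $3$. For it, the same lemmas apply with some $\eta\in(\alpha,\gamma)$. Hence, by \eqref{eq:local} and Lemma~\ref{lem:sums}(b),
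\[
\tau_n^{-\alpha}T_0=A\sum_{I\in\mathcal D_n}f(g_{t_I})R(I)+o(1)\xrightarrow[n\to\infty]{L^1(\Omega)}A\int_0^1|g_t|^p\dd R_t .
\]

The argument that bounded $T_0$ also gives $\E\big|\int|g_n|^s[\He_2(N)]_n\big|\lesssim\tau_n^\theta$ for every $s>1$. Together with Lemma~\ref{lem:ibp} and \eqref{eq:dg}, this yields
\begin{equation}\label{eq:sing}
\E\int|g_n|^{s-2}(\partial g_n)^2\lesssim\tau_n^\theta,\qquad s>1 .
\end{equation}
In particular, $\partial g_n=0$ almost everywhere on $\{g_n=0\}$.

\textit{Step 4.}\quad We treat $T_1$. Put $u_n:=g_n\sg{p-1}d_n$ and $\sigma:=(\theta+\gamma-\alpha)/2$, so that $\sigma>\theta-\alpha/2$. We claim that
\begin{equation}\label{eq:u}
\|u_{j+1}-u_j\|_r\lesssim\tau_j^\sigma,\qquad 1<r<2 .
\end{equation}
Write
\[
u_{j+1}-u_j=g_{j+1}\sg{p-1}(d_{j+1}-d_j)+\big(g_{j+1}\sg{p-1}-g_j\sg{p-1}\big)d_j .
\]
By \eqref{eq:trace}, the first term is $O(\tau_j^{\gamma-\alpha/2})$ in $L^r$, and $\gamma-\alpha/2\geq\sigma$. If $p\geq2$, the second term is $O(\tau_j^{\gamma+(\theta-\alpha)/2})$ by \eqref{eq:dg}. If $p<2$, then for real $a\neq0$ and $a'$,
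\[
\big|a'^{\langle p-1\rangle}-a\sg{p-1}\big|\lesssim\min\{|a'-a|^{p-1},|a|^{p-2}|a'-a|\}\leq|a|^{p/2-1}|a'-a|^{p/2}.
\]
By \eqref{eq:sing}, $\||g_j|^{p/2-1}d_j\|_2\lesssim\tau_j^{(\theta-\alpha)/2}$. So in this case the second term is $O(\tau_j^{(\theta-\alpha+p\gamma)/2})$ in $L^r$. This proves \eqref{eq:u}.

Integration by parts in $N$ and \eqref{eq:A} show that $f'(Z_1)\partial Z_1=\partial f(Z_1)$ has $a_0=0$ and $a_1=2A\beta^{-2}$. Thus $U:=\partial f(Z_1)-2A\beta^{-1}B_1$ has rank at least $2$. By \eqref{eq:local},
\begin{equation}\label{eq:T1}
T_1=-2A\tau_n^\alpha\sum_{I\in\mathcal D_n}u_n(t_I)B(I)-\kappa_n\int u_n[U]_n .
\end{equation}
By Lemma~\ref{lem:rank}, averages of $m$ consecutive copies of $U$ are $O(m^{-\eta})$ in $L^2(\Omega)$ for some $\eta>\alpha/2$. They are bounded in $L^4(\Omega)$. After decreasing $\eta>\alpha/2$, the same bound therefore holds in $L^{r'}(\Omega)$ for some $r'>2$. Both $\sigma$ and $\eta$ exceed $\theta-\alpha/2$. Hence Lemma~\ref{lem:sums}(a) and \eqref{eq:u} show that the last term of \eqref{eq:T1} is $o(\tau_n^\theta)$ in $L^1(\Omega)$.

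By Lemma~\ref{lem:sums}(b), the sum in \eqref{eq:T1} has $L^1$-norm at most a constant times $\sum_{j\leq n}\tau_j^{\sigma-\alpha/2}\lesssim\tau_n^{\theta-\alpha}$. Thus $\E|T_1|\lesssim\tau_n^\theta$. If $\theta=\alpha$, then $\sigma>\alpha/2$, and the same lemma gives
\[
\tau_n^{-\alpha}T_1\xrightarrow[n\to\infty]{L^1(\Omega)}-2A\int_0^1g_t\sg{p-1}\nabla g_t\dd B_t .
\]

\textit{Step 5.}\quad By \eqref{eq:dg}, $\E|T_2|\lesssim\tau_n^\theta$. If $\theta=\alpha$, then $g_n\sg{p-1}d_n^{(2)}\to g\sg{p-1}\nabla^2g$ in $L^2$. By \eqref{eq:local}, $\beta^2\E[f'(Z_1)\partial^2Z_1]=A_2$. Hence Lemma~\ref{lem:sums}(c) gives
\[
\tau_n^{-\alpha}T_2\xrightarrow[n\to\infty]{L^1(\Omega)}\frac{A_2}2\int_0^1g_t\sg{p-1}\nabla^2g_t\dd t .
\]

\textit{Step 6.}\quad It remains to treat $T_3$. For $s>1$, put
\[
M_s(y,w):=(|y|+|w|)^{s-2}w^2 .
\]
Then $\rho\lesssim M_p$, as is seen by considering the cases $|w|\leq|y|/2$ and $|w|>|y|/2$.

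\textit{Step 6.1.}\quad We show that $S_n:=\tau_n^{-\theta}\rho(y,w)$ is bounded in $L^r$ for some $r>1$. By \eqref{eq:dg}, this is true for $\tau_n^{-\theta}w^2$. If $p\geq2$, the claim follows, because $(|y|+|w|)^{p-2}$ is bounded in every $L^q$. If $p<2$, fix $s\in(1,p)$ and put $\vartheta:=(2-p)/(2-s)\in(0,1)$. Then
\begin{equation}\label{eq:S}
S_n\lesssim\big(\tau_n^{-\theta}M_s(y,w)\big)^\vartheta\big(\tau_n^{-\theta}w^2\big)^{1-\vartheta}.
\end{equation}
The process $\tau_n^{-\theta}M_s(y,w)$ is bounded in $L^1$ by Lemma~\ref{lem:rem}. The claim follows from the H\"older inequality. In particular, $\E|T_3|\lesssim\tau_n^\theta$, and (i) is proved.

\textit{Step 6.2.}\quad Let $\theta=\alpha$ and put
\[
G:=\tfrac12|g|^{p-2}(\nabla g)^2,\qquad\Theta:=\beta^2f''(Z_1)(\partial Z_1)^2 .
\]
Then $\E\Theta=A_1$. The function $(a,a')\mapsto|a|^{p-2}a'^2$ is lower semicontinuous, so $G\in L^1$ by \eqref{eq:sing} and the Fatou lemma. We claim that $S_n-G[\Theta]_n\to0$ in measure on $\Omega\times[0,1]$. Indeed,
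\[
S_n=\beta^2(d_n\partial\zeta_n)^2\int_0^1(1-s)f''(g_n\zeta_n+sw)\dd s .
\]
Here $g_n\to g$, $d_n\to\nabla g$, and $w\to0$ in measure. The law of $(\zeta_n,\partial\zeta_n)$ does not depend on $n$, and $\zeta_n\neq0$ almost everywhere. By the local uniform continuity of $f''$, the claim holds everywhere if $p\geq2$, and it holds on $\{g\neq0\}$ if $p<2$. If $p<2$, then $\nabla g=0$ and $G=0$ almost everywhere on $\{g=0\}$, because $G$ is finite. On this set, $S_n\to0$ in measure by \eqref{eq:S}. This proves the claim.

For $K>0$, put $G^K:=G\one_{\{G\leq K\}}$ and $\Theta^K:=\Theta\one_{\{\Theta\leq K\}}$. The measure of $\{G>K\}\cup\{[\Theta]_n>K\}$ tends to zero as $K\to\infty$, uniformly in $n$. The family $(S_n)$ is uniformly integrable by Step 6.1. Therefore
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\big\|S_n-G^K[\Theta^K]_n\big\|_1=0 .
\]
By Lemma~\ref{lem:sums}(c), $\int G^K[\Theta^K]_n\to\E\Theta^K\int G^K$ in $L^1(\Omega)$. Letting $K\to\infty$, we obtain $\tau_n^{-\alpha}T_3\to A_1\int G$ in $L^1(\Omega)$. Together with Steps 2--5, this proves (ii).
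\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) We have $\nabla^2g=0$ and $\nabla g_t=\varphi(t):=\int_0^1|t-v|^{-\alpha}\dd v$. Thus
\[
\mathcal L(g)=|B_1|^{p-2}\left(AB_1^2R_1-2AB_1W(\Lambda^1\varphi)+\frac{A_1}2\int_0^1\varphi(t)^2\dd t\right).
\]
If $A\neq0$, the bracket has a non-zero component in the fourth chaos. If $A=0$, it is a positive constant.

(ii) We keep the notation $f$, $\rho$, and $M_p$. Consider the continuous linear functional
\[
\mathcal K(\psi):=\E\left[f'(Z_1)\int_0^1\psi\,\delta Z\right]-pC_p\int_0^1\psi(t)\dd t,\qquad\psi\in L^{1/H}([0,1]).
\]
We first show that $\mathcal K\neq0$. By self-similarity and stationarity of increments,
\[
C_p(1-t)^{pH}=\E f(Z_1-Z_t)=C_p-\E[f'(Z_1)Z_t]+\E\rho(Z_1,-Z_t).
\]
If $p\geq2$, the last term is $O(t^{2H})$. If $p<2$, then
\[
\rho(Z_1,-Z_t)\lesssim|Z_t|^p\left(\frac{|Z_t|}{|Z_1|+|Z_t|}\right)^{2-p},
\]
so the last term is $o(t^{pH})$ by the Cauchy--Schwarz inequality and dominated convergence. In both cases it is $o(t)$ as $t\to0$. Hence $\mathcal K(\one_{[0,t]})=-(1-H)pC_pt+o(t)$, and $\mathcal K\neq0$.

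Choose $\psi\in C_c^\infty((0,1))$ with $\mathcal K(\psi)\neq0$ and $\|\psi\|_\infty\sum_{i\geq1}\tau_{i^2}^\gamma\leq1/2$, and extend it periodically. Since $\gamma<1$, the lacunary series
\[
g_t:=1+\sum_{i\geq1}\tau_{i^2}^\gamma\,\psi(t/\tau_{i^2})
\]
defines a $\gamma$-H\"older function. Let $n=j^2$ and $I\in\mathcal D_n$. The terms with $i<j$ vary over $I$ by $O(\tau_n\tau_{(j-1)^2}^{\gamma-1})=o(\tau_n^\gamma)$. The terms with $i>j$ add up to $o(\tau_n^\gamma)$. Thus, uniformly in $I$ and $t\in I$,
\[
g_t=x_I+\tau_n^\gamma\psi(t/\tau_n)+o(\tau_n^\gamma)\qquad\text{for some }x_I\in[1/2,3/2].
\]
By \eqref{eq:bound} and scaling, $|I|^{-H}X(I)$ is, up to $o(\tau_n^\gamma)$ in $L^p(\Omega)$, a copy of $x_IZ_1+\tau_n^\gamma\int_0^1\psi\,\delta Z$. A first-order expansion of $f$ gives
\[
\E\,\mathcal E_n(g)=\tau_n^\gamma\Big(\mathcal K(\psi)\sum_{I\in\mathcal D_n}|I|x_I^{p-1}+o(1)\Big).
\]
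So the upper limit is positive. For $n=j^2+j$, the same estimates show that $g$ is constant up to $o(\tau_n^\gamma)$ on each $I\in\mathcal D_n$. Then $\E\,\mathcal E_n(g)=o(\tau_n^\gamma)$.

(iii) If $k=1$, then $A=A_1/2>0$. The case $k=2$ is Lemma~\ref{lem:pos}. For every $k$, the right-hand side of \eqref{eq:A} is analytic on $\{\operatorname{Re}p>0\}$. It is positive at $p=2$, where $A_2=0$ by the orthogonality of chaoses. Its zeros are therefore isolated.
\end{proof}

\appendix

\section{Auxiliary lemmas}\label{sec:app}

\subsection{Auxiliary lemmas on the spaces $\HH_I$}

The first lemma shows that distant intervals interact mainly through the vectors $b_I$. We regard $b_I\otimes b_J$ as the operator $h\mapsto\langle b_J,h\rangle b_I$.

\begin{lemma}\label{lem:geom}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The vector $b_I$ exists and is unique.
\item If $I$ and $J$ are at distance $d\geq l:=\max\{|I|,|J|\}$, then
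\[
\|P_IP_J-d^{-\alpha}b_I\otimes b_J\|\lesssim(l/d)^{1+\alpha}.
\]
Consequently, $\|P_IP_J\|\lesssim(l/d)^\alpha$ and $\|Q_I^1P_J\|\lesssim(l/d)^{1+\alpha}$.
\item If $j\alpha<1$ and $J\subseteq I$, then $\Lambda^j\one_J\in\HH_I^{\otimes j}$. Its contraction with $b_I$ is $\Lambda^{j-1}\one_J$, where $\Lambda^0\one_J=|J|$. Moreover, \eqref{eq:local} holds.
\item For every $h\in\HH$, $\sup_{|I|\leq\epsilon}\|P_Ih\|\to0$ as $\epsilon\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, $\|\Lambda^1\psi\|^2$ is a positive multiple of $\int|\hat\psi(\omega)|^2|\omega|^{\alpha-1}\dd\omega$. Extend a function $\varphi\in C^1([0,1])$ to a Lipschitz function supported in $[-1,2]$, with comparable norm. Then $\int|\hat\varphi(\omega)|^2|\omega|^{1-\alpha}\dd\omega\lesssim\|\varphi\|_{C^1}^2$. The Plancherel and Cauchy--Schwarz inequalities and rescaling give, for $\psi$ supported in $I$ and $\varphi\in C^1(\bar I)$,
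\begin{equation}\label{eq:dual}
\left|\int_I\psi\varphi\dd u\right|\lesssim|I|^{\alpha/2}\|\Lambda^1\psi\|\Big(\sup_I|\varphi|+|I|\sup_I|\varphi'|\Big).
\end{equation}

(a) Take $\varphi\equiv1$ in \eqref{eq:dual} and use the Riesz theorem.

(b) On $I\times J$, the function $\varphi(u,v):=|u-v|^{-\alpha}-d^{-\alpha}$ satisfies
\[
|\varphi|+l|\partial_u\varphi|+l|\partial_v\varphi|+l^2|\partial_u\partial_v\varphi|\lesssim l\,d^{-1-\alpha}.
\]
Let $\psi$ and $\tilde\psi$ be supported in $I$ and $J$. Applying \eqref{eq:dual} in each variable, we get
\[
\big|\langle\Lambda^1\psi,\Lambda^1\tilde\psi\rangle-d^{-\alpha}\langle b_I,\Lambda^1\psi\rangle\langle b_J,\Lambda^1\tilde\psi\rangle\big|\lesssim(l/d)^{1+\alpha}\|\Lambda^1\psi\|\,\|\Lambda^1\tilde\psi\| .
\]
This is the first claim. The other two follow from $\|b_I\|=\beta|I|^{\alpha/2}$ and $Q_I^1b_I=0$.

(c) Divide $J$ into $m$ equal intervals $J'$ and put $\lambda_{J'}:=|J'|^{-1}\Lambda^1\one_{J'}$. For $u\in J'$ and $v\in J''$, the quantities $\langle\lambda_{J'},\lambda_{J''}\rangle$ and $\int\lambda_{J'}\phi_v$ are averages of the kernel $|u-v|^{-\alpha}$. They are $O(|u-v|^{-\alpha})$, and they converge to $|u-v|^{-\alpha}$ as $m\to\infty$ when $u\neq v$. Expanding the squared norm and using dominated convergence, we find that
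\[
\sum_{J'}|J'|\,\lambda_{J'}^{\otimes j}\xrightarrow[m\to\infty]{}\Lambda^j\one_J\qquad\text{in }\HH^{\otimes j}.
\]
All claims follow from this. Indeed, $\lambda_{J'}\in\HH_I$ and $\langle\lambda_{J'},b_I\rangle=1$, and the isometry $\HH_{[0,1]}\to\HH_I$ sends $\lambda_{J'}$ to $|I|^{\alpha/2}\lambda_{\sigma_I(J')}$.

(d) Let $h=\Lambda^1\chi$ with $\chi\in C_c^\infty((0,1))$. Apply \eqref{eq:dual} to the smooth function $\varphi(u)=\int|u-v|^{-\alpha}\chi(v)\dd v$. This gives $\|P_Ih\|\lesssim|I|^{\alpha/2}$. Such vectors $h$ are dense in $\HH_{[0,1]}$, and every $P_I$ vanishes on $\HH_{[0,1]}^\perp$.
\end{proof}

In the next two lemmas, $I_1,\dots,I_m$ are consecutive intervals of equal length, $\ell\geq1$, and
\[
0<\eta\leq\ell\alpha/2,\qquad\eta<1/2 .
\]
The projection $Q_I^\ell$ is a sum of $\ell$ tensor products of projections onto subspaces of $\HH_I$, and each product has a factor $Q_I^1$. Thus Lemma~\ref{lem:geom}(b) gives
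\begin{equation}\label{eq:rows}
\max_i\sum_{i'}\|P_{I_i}P_{I_{i'}}\|^\ell\lesssim m^{1-2\eta},\qquad
\max_i\sum_{i'}\big\|Q^\ell_{I_i}P_{I_{i'}}^{\otimes\ell}\big\|\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:bessel}
For $h\in\HH^{\otimes\ell}$,
\[
\frac1m\sum_i\|P_{I_i}^{\otimes\ell}h\|^2\lesssim m^{-2\eta}\|h\|^2,\qquad\frac1m\sum_i\|Q_{I_i}^\ell h\|^2\lesssim m^{-1}\|h\|^2 .
\]
\end{lemma}

\begin{proof}
This is the usual almost orthogonality argument. For orthogonal projections $\Pi_i$, put $S:=\sum_i\|\Pi_ih\|^2$ and $M:=\max_i\sum_{i'}\|\Pi_i\Pi_{i'}\|$. Then
\[
S^2\leq\|h\|^2\Big\|\sum_i\Pi_ih\Big\|^2\leq\|h\|^2\sum_{i,i'}\|\Pi_i\Pi_{i'}\|\,\|\Pi_ih\|\,\|\Pi_{i'}h\|\leq\|h\|^2MS .
\]
It remains to use \eqref{eq:rows}.
\end{proof}

\begin{lemma}\label{lem:rank}
If a local functional $U\in L^2(\Omega)$ has rank at least $\ell$, then
\[
\Big\|\frac1m\sum_i[U]_{I_i}\Big\|_{L^2(\Omega)}\lesssim m^{-\eta}\|U\|_{L^2(\Omega)} .
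\]
\end{lemma}

\begin{proof}
Let $u_j^I\in\HH_I^{\otimes j}$ be the chaos kernels of $[U]_I$. Their norms $\|u_j\|$ do not depend on $I$. For any centered $U$ and any intervals $I,J$,
\begin{equation}\label{eq:chaos}
\E\big([U]_I[U]_J\big)=\sum_{j\geq1}j!\langle u_j^I,u_j^J\rangle,\qquad|\langle u_j^I,u_j^J\rangle|\leq\|P_IP_J\|^j\|u_j\|^2 .
\end{equation}
The terms with $j\geq\ell$ contribute at most $\|P_IP_J\|^\ell\,\E U^2$. For $1\leq j<\ell$, we have $j!\langle u_j^I,e_I^{\otimes j}\rangle=a_j(U)=0$. Hence $u_j^I=Q_I^ju_j^I$, and the $j$th term is at most $\|Q_I^jP_J^{\otimes j}\|\,\E U^2$. Now sum over $I,J$ and use \eqref{eq:rows}.
\end{proof}

\subsection{An auxiliary lemma on weighted sums}

\begin{lemma}\label{lem:sums}
In \textup{(a)} and \textup{(b)}, let $1<r<\infty$ and $1/r+1/r'=1$. Let $v_j$ be step processes of level $j$ with $\|v_j-v_{j-1}\|_r\lesssim\tau_j^\sigma$ for some real $\sigma$, where $v_{-1}:=0$.
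\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $U$ be a local functional such that the averages of $[U]_I$ over $m$ consecutive intervals of equal length are $O(m^{-\eta})$ in $L^{r'}(\Omega)$. Then
\[
\E\left|\int v_n[U]_n\right|\lesssim\sum_{j=0}^n\tau_j^\sigma(\tau_n/\tau_j)^\eta .
\]
\item If $\ell\alpha<1$, then $\Sigma_n:=\sum_{I\in\mathcal D_n}v_n(t_I)Y^\ell(I)$ satisfies $\E|\Sigma_n|\lesssim\sum_{j\leq n}\tau_j^{\sigma-\ell\alpha/2}$. If, in addition, $\sigma>\ell\alpha/2$ and $v:=\lim v_n$, then $\int v\dd Y^\ell$ exists and $\Sigma_n\to\int v\dd Y^\ell$ in $L^1(\Omega)$.
\item If $v_n\to v$ in $L^2(\Omega\times[0,1])$ and $U\in L^2(\Omega)$ is a local functional, then $\int v_n[U]_n\to\E U\int v$ in $L^1(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $\int(v_j-v_{j-1})[U]_n$, we may replace $[U]_n$ by its averages over the intervals of $\mathcal D_j$. Apply the H\"older inequality and sum over $j$.

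(b) Let $v'$ be a step process of level $j$. By \eqref{eq:local} and the H\"older inequality,
\[
\E\Big|\sum_{I\in\mathcal D_j}v'(t_I)Y^\ell(I)\Big|\lesssim\tau_j^{-\ell\alpha/2}\|v'\|_r .
\]
For $v'=v_j-v_{j-1}$, this bounds $\Sigma_j-\Sigma_{j-1}$. That gives the estimate and, if $\sigma>\ell\alpha/2$, the convergence of $\Sigma_n$. To identify the limit, take the process $v'$ of level $n$ with values $\bar v_I-v_n(t_I)$. Its norm is at most $\|v-v_n\|_r\lesssim\tau_n^\sigma$.

(c) By the Cauchy--Schwarz inequality and density, we may assume that $v_n=v$ is a step process of a fixed level. Then apply Lemma~\ref{lem:rank} to $U-\E U$.
\end{proof}

\subsection{Auxiliary lemmas on the second-order remainder}

\begin{lemma}\label{lem:ibp}
Let $s>1$ and $f(x)=|x|^s$. If $F\in\DD^{2,q}$ for all $q<\infty$, then
\[
\E\big[f''(F)(\partial_IF)^2\big]\leq\E\big[f(F)\He_2(N_I)-f'(F)\partial_I^2F\big].
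\]
For $F=\zeta_I$ there is equality, also with $\E_I$ in place of $\E$.
\end{lemma}

\begin{proof}
For the smooth convex function $f_\epsilon(x):=(x^2+\epsilon)^{s/2}$, equality holds because $\E\,\partial_I^2f_\epsilon(F)=\E[f_\epsilon(F)\He_2(N_I)]$. Let $\epsilon\to0$ and use the Fatou lemma. As a function of $N_I$, the variable $\zeta_I$ is a non-constant polynomial. So $f(\zeta_I)$ has a locally absolutely continuous derivative in $N_I$, and we can integrate by parts twice in this variable.
\end{proof}

The next lemma separates the zeros of $g$ from those of $\zeta$. It uses the notation of the proof of Theorem~\ref{thm:main}, and from that proof only \eqref{eq:dg} and \eqref{eq:sing}.

\begin{lemma}\label{lem:rem}
For every $s\in(1,2)$, we have $\E\int M_s(g_n\zeta_n,\partial g_n\,\partial\zeta_n)\lesssim\tau_n^\theta$.
\end{lemma}

\begin{proof}
\emph{Step 1.}\quad We begin with two inequalities for real numbers. The first is
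\begin{equation}\label{eq:stab}
M_s(y,w)\lesssim M_s(y',w')+\Delta^s,\qquad\Delta:=|y-y'|+|w-w'| .
\end{equation}
If $|w|\leq2\Delta$, it follows from $M_s(y,w)\leq|w|^s$. Otherwise, $|w'|$ is comparable to $|w|$, and $|y'|+|w'|$ is comparable to $|y|+|w|$. The second is, for $\zeta\neq0$,
\begin{equation}\label{eq:split}
M_s\big((F_0+F_1x)\zeta,F_1\zeta'\big)\lesssim M_s(F_0,F_1)\big(|\zeta|^{s-2}\zeta'^2+(1+|x|)|\zeta'|^s\big).
\end{equation}
If $|F_0|\geq2(1+|x|)|F_1|$, then $|F_0+F_1x|\geq(|F_0|+|F_1|)/3$, and we use $M_s(y,w)\leq|y|^{s-2}w^2$. Otherwise, $|F_1|^s\leq3(1+|x|)M_s(F_0,F_1)$, and we use $M_s(y,w)\leq|w|^s$.

\emph{Step 2.}\quad Let $F_0$ and $F_1$ be the step processes with values $\E_Ig_{t_I}$ and $\E_I\partial_Ig_{t_I}$, and put $x:=[N]_n$. On each interval, $x$ is independent of $(F_0,F_1)$. Expand $g_{t_I}$ in Hermite polynomials of $N_I$. Together with \eqref{eq:dg}, this gives
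\begin{equation}\label{eq:affine}
\|g_n-F_0-F_1x\|_2+\|\partial g_n-F_1\|_2\leq2\|\partial^2g_n\|_2\lesssim\tau_n^\theta .
\end{equation}
Since $|F_0+F_1x|+|F_1|\leq(1+|x|)(|F_0|+|F_1|)$, we have
\[
(1+|x|)^{-1}M_s(F_0,F_1)\leq M_s(F_0+F_1x,F_1).
\]
By independence, \eqref{eq:stab}, \eqref{eq:affine}, and \eqref{eq:sing}, it follows that, for every $s\in(1,2)$,
\begin{equation}\label{eq:M01}
\E\int M_s(F_0,F_1)\lesssim\E\int M_s(g_n,\partial g_n)+\tau_n^{s\theta}\lesssim\tau_n^\theta .
\end{equation}

\emph{Step 3.}\quad Let $\Upsilon$ be the step process with values
\[
\E_I\big[|\zeta_I|^{s-2}(\partial_I\zeta_I)^2+(1+|N_I|)|\partial_I\zeta_I|^s\big].
\]
By Lemma~\ref{lem:ibp}, $\Upsilon$ is bounded in every $L^q$, uniformly in $n$. Apply \eqref{eq:stab}, then \eqref{eq:affine} with the H\"older inequality, and then \eqref{eq:split}. Integrating out $N_I$ on each interval, we obtain
\[
\E\int M_s(g_n\zeta_n,\partial g_n\,\partial\zeta_n)\lesssim\E\int M_s(F_0,F_1)\Upsilon+\tau_n^{s\theta}.
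\]
Fix $s'\in(1,s)$ and put $\vartheta:=(2-s)/(2-s')$. Then $M_s(F_0,F_1)=M_{s'}(F_0,F_1)^\vartheta|F_1|^{2(1-\vartheta)}$. Therefore
\[
\E\int M_s(F_0,F_1)\Upsilon\leq\left(\E\int M_{s'}(F_0,F_1)\right)^\vartheta\left(\E\int F_1^2\,\Upsilon^{1/(1-\vartheta)}\right)^{1-\vartheta}\lesssim\tau_n^\theta .
\]
In the last inequality, we used \eqref{eq:M01} and the bound $\|F_1\|_r\leq\|\partial g_n\|_r\lesssim\tau_n^{\theta/2}$ with $r>2$.
\end{proof}

\subsection{An auxiliary lemma for the Rosenblatt process}

For $p<2$, the constant $A_2$ may be negative, so the sign of $A$ needs an argument.

\begin{lemma}\label{lem:pos}
If $k=2$ and $p>1$, then $A>0$.
\end{lemma}

\begin{proof}
Here $0<\alpha<1/2$. Let $K=(\Lambda^1)^*\Lambda^1$ be the operator on $L^2([0,1])$ with kernel $|u-v|^{-\alpha}$. It is Hilbert--Schmidt and positive definite. Let $\lambda_1\geq\lambda_2\geq\dots>0$ be its eigenvalues and $\psi_j$ its orthonormal eigenfunctions. The vectors $h_j:=\lambda_j^{-1/2}\Lambda^1\psi_j$ form an orthonormal basis of $\HH_{[0,1]}$. With $\xi_j:=W(h_j)$, we have $R_1=\sum_j\lambda_j(\xi_j^2-1)$. Put $w_j:=(\int\psi_j)^2$. Then $\langle b,h_j\rangle^2=w_j/\lambda_j$, so that
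\[
\sum_jw_j=1,\qquad\sum_jw_j/\lambda_j=\beta^2 .
\]

\emph{Step 1.}\quad Let $f(x)=|x|^p$, let $\chi$ be an independent $\chi^2_2$ variable, and put $\Phi(\lambda):=\E f'(R_1+\lambda\chi)$. The size-biased version of $\chi_1^2$ is $\chi_3^2$. Hence integration by parts gives
\[
\E[f(R_1)(\xi_j^2-1)]=2\lambda_j\E[f'(R_1)\xi_j^2]=2\lambda_j\Phi(\lambda_j).
\]
For $i\neq j$, we have $\E[f(R_1)\xi_i\xi_j]=0$ by symmetry. By \eqref{eq:A},
\begin{equation}\label{eq:two}
A=c^p\sum_jw_j\Phi(\lambda_j),\qquad\E R_1\sg{p+1}=\E[R_1f(R_1)]=2\sum_j\lambda_j^2\Phi(\lambda_j).
\end{equation}

The second quantity is positive. Indeed, $R_1$ is centered and infinitely divisible with all moments. It has no Gaussian part, and its L\'evy measure $\nu$ lives on $(0,\infty)$. Let $L,L'$ be independent L\'evy processes with $L_1,L'_1\sim R_1$. Put $S_t:=L_t-L'_{1-t}$ and $\varphi(x):=x\sg{p+1}$. Since $\varphi'$ is strictly convex,
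\[
\frac{\mathrm d}{\mathrm dt}\E\varphi(S_t)=\E\int_0^\infty\big(\varphi(S_t+x)-\varphi(S_t-x)-2x\varphi'(S_t)\big)\,\nu(\mathrm dx)>0 .
\]
Thus $\E\varphi(R_1)>\E\varphi(-R_1)=-\E\varphi(R_1)$.

\emph{Step 2.}\quad In Step 3 we prove that
\begin{equation}\label{eq:eig}
\lambda_2<\lambda_1,\qquad\beta^2\leq\frac{\lambda_1+\lambda_2}{\lambda_1^2+\lambda_2^2}.
\end{equation}
Assume this for now. Put $w_j^*:=\lambda_j^2/\sum_i\lambda_i^2$ and $\omega:=\lambda_1^2/(\lambda_1^2+\lambda_2^2)\geq w_1^*$. Fix $x>0$. Let $l$ be the affine function that agrees with $y\mapsto e^{-xy}$ at $1/\lambda_1$ and $1/\lambda_2$. It is decreasing, and by convexity $l(1/\lambda_j)\leq e^{-x/\lambda_j}$ for all $j$. Therefore
\[
\sum_jw_je^{-x/\lambda_j}\geq l(\beta^2)\geq l\left(\frac\omega{\lambda_1}+\frac{1-\omega}{\lambda_2}\right)=\omega e^{-x/\lambda_1}+(1-\omega)e^{-x/\lambda_2}\geq\sum_jw_j^*e^{-x/\lambda_j}.
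\]
Now $e^{-x/\lambda}$ is the probability that $\lambda\chi>2x$. So the mixture of the laws of $\lambda_j\chi$ with weights $w_j$ stochastically dominates the mixture with weights $w_j^*$. As $f'$ is increasing, $\sum_jw_j\Phi(\lambda_j)\geq\sum_jw_j^*\Phi(\lambda_j)>0$. By \eqref{eq:two}, $A>0$.

\emph{Step 3.}\quad We prove \eqref{eq:eig}. Put $\mu:=\sup K1=2^\alpha/(1-\alpha)\leq2\sqrt2$. By the Schur test, $\lambda_1\leq\mu$. The kernel $|u-v|^{-\alpha}-1$ is non-negative and defines a rank-one perturbation of $K$, so $\lambda_2\leq\mu-1$. On the span of the orthonormal functions $1$ and $\sqrt3(2u-1)$, the quadratic form of $K$ is diagonal, with entries
\[
\frac2{(1-\alpha)(2-\alpha)}\qquad\text{and}\qquad\frac{6\alpha}{(1-\alpha)(2-\alpha)(4-\alpha)} .
\]
The second entry is the smaller one, so it is a lower bound for $\lambda_2$. Since $2^\alpha(2-\alpha)\leq3/\sqrt2$ for $\alpha\leq1/2$, the ratio $x:=\lambda_2/\mu$ satisfies
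\[
\alpha/\sqrt2\leq x\leq0.65 .
\]

We use the classical identity (see, e.g., \cite{NVV99})
\[
\int_0^1|u-v|^{-\alpha}\big(v(1-v)\big)^{(\alpha-1)/2}\dd v=\Gamma\left(\tfrac{1+\alpha}2\right)\Gamma\left(\tfrac{1-\alpha}2\right),\qquad u\in(0,1).
\]
It gives a function $\varrho\in L^2([0,1])$ with $K\varrho=1$. Then $b=\Lambda^1\varrho$ and $\beta^2=\int\varrho$. By the duplication formula,
\[
\beta^{-2}=\mu(1-\epsilon),\qquad1-\epsilon:=\frac2{\sqrt\pi}\,\Gamma\left(\frac{3-\alpha}2\right)\Gamma\left(1+\frac\alpha2\right).
\]
Since $\beta^{-2}\leq\lambda_1\leq\mu$, we have $\epsilon\geq0$. The expression for $1-\epsilon$ is convex in $\alpha$, with value $1$ and slope $\log2-1$ at $\alpha=0$. Hence $\epsilon\leq(1-\log2)\alpha\leq x/2$. By the log-convexity of $\Gamma$, we also have $1-\epsilon\geq\frac2{\sqrt\pi}\Gamma(5/4)^2>0.9$. In particular, $\lambda_2<\beta^{-2}\leq\lambda_1$.

The second claim in \eqref{eq:eig} is equivalent to
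\[
\lambda_1(\lambda_1-\beta^{-2})\leq\lambda_2(\beta^{-2}-\lambda_2).
\]
The left-hand side is at most $\mu^2\epsilon$, and the right-hand side equals $\mu^2x(1-\epsilon-x)$. The function $x\mapsto x(1-\epsilon-x)$ is concave. Because $\epsilon<0.1$, it is at least $\epsilon$ at both ends of $[2\epsilon,0.65]$. This proves \eqref{eq:eig}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arc94} M.~A. Arcones, Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors, \emph{Ann. Probab.} 22 (1994), 2242--2274.

\bibitem{AT20} O.~Assaad and C.~A. Tudor, Parameter identification for the Hermite Ornstein--Uhlenbeck process, \emph{Stat. Inference Stoch. Process.} 23 (2020), 251--270.

\bibitem{ALT26} A.~Ayache, L.~Loosveldt, and C.~A. Tudor, Modified weighted power variations of the Hermite process and applications to integrated volatility, arXiv:2601.02025 (2026).

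\bibitem{CTV11} A.~Chronopoulou, C.~A. Tudor, and F.~G. Viens, Self-similarity parameter estimation and reproduction property for non-Gaussian Hermite processes, \emph{Commun. Stoch. Anal.} 5 (2011), 161--185.

\bibitem{CNW06} J.~M. Corcuera, D.~Nualart, and J.~H.~C. Woerner, Power variation of some integral fractional processes, \emph{Bernoulli} 12 (2006), 713--735.

\bibitem{CDP22} P.~\v Coupek, T.~E. Duncan, and B.~Pasik-Duncan, A stochastic calculus for Rosenblatt processes, \emph{Stochastic Process. Appl.} 150 (2022), 853--885.

\bibitem{CKS25} P.~\v Coupek, P.~K\v r\'i\v z, and M.~Svoboda, On the $1/H$-variation of the divergence integral with respect to a Hermite process, arXiv preprint (September 2025).

\bibitem{DM79} R.~L. Dobrushin and P.~Major, Non-central limit theorems for non-linear functionals of Gaussian fields, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 27--52.

\bibitem{EN15} E.~H. Essaky and D.~Nualart, On the $\frac1H$-variation of the divergence integral with respect to fractional Brownian motion with Hurst parameter $H<\frac12$, \emph{Stochastic Process. Appl.} 125 (2015), 4117--4141.

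\bibitem{GNNS21} V.~Garino, I.~Nourdin, D.~Nualart, and M.~Salamat, Limit theorems for integral functionals of Hermite-driven processes, \emph{Bernoulli} 27 (2021), 1764--1788.

\bibitem{Geh20} J.~Gehringer, Functional limit theorems of moving averages of Hermite processes and an application to homogenization, arXiv:2008.02876 (2020).

\bibitem{GN05} J.~M.~E. Guerra and D.~Nualart, The $1/H$-variation of the divergence integral with respect to the fractional Brownian motion for $H>1/2$ and fractional Bessel processes, \emph{Stochastic Process. Appl.} 115 (2005), 91--115.

\bibitem{HH97} H.-C. Ho and T.~Hsing, Limit theorems for functionals of moving averages, \emph{Ann. Probab.} 25 (1997), 1636--1669.

\bibitem{LW23} Y.~Liu and X.~Wang, Power variations and limit theorems for stochastic processes controlled by fractional Brownian motions, arXiv:2309.03629 (2023).

\bibitem{NVV99} I.~Norros, E.~Valkeila, and J.~Virtamo, An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions, \emph{Bernoulli} 5 (1999), 571--587.

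\bibitem{NNT10} I.~Nourdin, D.~Nualart, and C.~A. Tudor, Central and non-central limit theorems for weighted power variations of fractional Brownian motion, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 1055--1079.

\bibitem{NP12} I.~Nourdin and G.~Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{Nua06} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Rog97} L.~C.~G. Rogers, Arbitrage with fractional Brownian motion, \emph{Math. Finance} 7 (1997), 95--105.

\bibitem{Taq79} M.~S. Taqqu, Convergence of integrated processes of arbitrary Hermite rank, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 53--83.

\bibitem{TV09} C.~A. Tudor and F.~G. Viens, Variations and estimators for self-similarity parameters via Malliavin calculus, \emph{Ann. Probab.} 37 (2009), 2093--2134.

\bibitem{You36} L.~C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} 67 (1936), 251--282.

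\end{thebibliography}

\end{document}
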